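\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Conjugacy classes of real polynomials]{Conjugacy classes of real polynomials are analytic manifolds, and are connected in the absence of attractors}
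\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and van Strien proved that topological conjugacy classes of real analytic interval maps are connected analytic manifolds, and asked whether this remains true among polynomials of a given degree. We study this question for real polynomials whose real critical points have prescribed orders, with no condition on the other critical points. We show that the class of a map with hyperbolic periodic orbits is a real analytic manifold. If all real periodic orbits are repelling, then this manifold is connected and has the homology of a point, in every degree and for all combinatorics. The same holds if the real critical orbits are finite and all real cycles without a critical point are repelling. Some hypothesis on attractors is needed: there are two conjugate unimodal quartic polynomials, with periodic real critical point, which cannot be joined within their conjugacy class.
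\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Quasiconformal methods have led to a good understanding of conjugacy classes of interval maps in two opposite settings. Among real polynomials with only real critical points, the class of a map without periodic attractors is a single point. This is the rigidity theorem behind density of hyperbolicity \cite{Ly1,GS,KSvS}. Among all real analytic maps, a class is a contractible analytic manifold of finite codimension. This was proved by Clark and van Strien \cite{CvS}, after work on unimodal maps in \cite{Ly2,ALM,C}.

Between these settings lie the real polynomials of a given degree which also have non-real critical points. The last part of \cite{CvS} asks two things about them. Are their conjugacy classes analytic manifolds? Can two conjugate polynomials be joined by a path of conjugate polynomials? The usual construction of such a path scales the Beltrami coefficient of a conjugacy. It leaves the space of polynomials, because two polynomials which are conjugate on the real line need not be conjugate in the plane. In this paper we answer the first question, and we answer the second for all maps whose real periodic orbits are repelling. We also settle the case of quartic maps which is singled out in \cite{CvS}.

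\medskip
We now give precise statements. Let $I=[-1,1]$. Fix $\underline\nu=(\ell_1,\dots,\ell_\nu)$ with $\nu\ge1$ and $\ell_i\ge2$, and a degree $d$ such that
$$k:=d-1-\sum_i(\ell_i-1)\ge 0 .$$
Let $\PP(I)$ be the set of real polynomials $g$ of degree at most $d$ such that $g(I)\subset I$, $g(\partial I)\subset\partial I$, and the critical points of $g$ in $I$ are $-1<c_1<\dots<c_\nu<1$, of orders $\ell_1,\dots,\ell_\nu$. Let $\PP(\R)\subset\PP(I)$ be the open set of maps which have degree exactly $d$ and no further real critical point. These spaces have dimension $\nu+k$. (When we speak of submanifolds, we drop the condition $g(I)\subset I$ from the ambient space. This matters only if a critical value lies in $\partial I$.)

Let $\mathcal A^{\underline\nu}$ be the corresponding space of real analytic maps of $I$ with repelling boundary. As in \cite{CvS}, a periodic orbit is called hyperbolic if its multiplier is not $0$ or $\pm1$. If all periodic orbits of $f\in\mathcal A^{\underline\nu}$ are hyperbolic, $\mathcal T_f$ is the set of maps with the same property which are conjugate to $f$ on $I$ by an increasing homeomorphism respecting the critical points. Let $\zeta(f)$ be the largest number of points $c_i$ which are attracted to periodic orbits and have pairwise disjoint infinite orbits.

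\begin{thmx}[Manifold structure]\label{A}
Let $f\in\mathcal A^{\underline\nu}$ have only hyperbolic periodic orbits. Then $\PP(I)$ is transversal to $\mathcal T_f$. In particular, $\mathcal T_f\cap\PP(I)$ is a real analytic submanifold of $\PP(I)$ of codimension $\nu-\zeta(f)$.
\end{thmx}

This answers Question 1 of \cite{CvS}. For finite critical orbits it was known, see \cite{Ep,LSvS}.

Our main result is global. Let $E$ be either $I$ or $\R$. For $f\in\PP(E)$, let $\CC_f(E)$ be the set of $g\in\PP(E)$ which have no neutral periodic orbit in $E$ and are conjugate to $f$ on $E$ by an increasing homeomorphism respecting $I$ and the critical points. We call $f$ \emph{reduced} if one of the following holds:
\begin{enumerate}
\item[(R1)] every periodic orbit of $f$ in $E$ is repelling;
\item[(R2)] each $c_i$ has a finite orbit, and every periodic orbit in $E$ which contains no $c_i$ is repelling.
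\end{enumerate}

\begin{thmx}[Conjugacy classes are connected]\label{B}
Let $f\in\PP(E)$ be reduced. Then $\CC_f(E)$ is a connected real analytic manifold of dimension $k$, with the integral homology of a point. In particular, any two maps in $\CC_f(E)$ are joined by a real analytic family of polynomials in $\CC_f(E)$.
\end{thmx}

No recurrence condition is imposed in (R1). For example, the unimodal polynomials of any given even degree which have a quadratic critical point and lie in the class of the Feigenbaum map form a connected analytic hypersurface. For $k=2$ the class is homeomorphic to a plane.

Question 2 of \cite{CvS} concerns the space $\mathcal U^4$ of real quartic polynomials with a single real critical point. It asks whether two maps in $\mathcal U^4$ which have a periodic real critical point and are conjugate on $\R$ can be joined by a family of conjugate maps. For a quadratic critical point and an increasing conjugacy, Theorem~\ref{B} gives a positive answer when all other real cycles are repelling. Without this last condition the answer is negative.

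\begin{thmx}[A disconnected class]\label{C}
There exist $f_1,f_2\in\mathcal U^4$, each with a quadratic real critical point of period two, which are conjugate on $\R$ by an increasing homeomorphism, but are not joined by any continuous family in $\mathcal U^4$ of maps conjugate to them on $\R$.
\end{thmx}

We do not prove that $\CC_f(E)$ is contractible when $k>2$. Nor does Theorem~\ref{B} cover maps for which some $c_i$ converges to an attracting cycle without landing on it.

\subsection{Earlier work}
For polynomials with only real critical points, connectedness of partial conjugacy classes is a main step towards monotonicity of entropy \cite{MTr,BvS}. According to \cite[Part C]{CvS}, an unpublished manuscript of Cheraghi and van Strien answers the quartic question positively and deduces monotonicity of entropy in $\mathcal U^4$. We have not seen this manuscript. By Theorem~\ref{C}, such an answer must exclude certain attractors, or else concern a coarser relation such as equality of kneading sequences.

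In the complex setting, the maps with prescribed finite critical orbits and some free critical points form Epstein's deformation spaces \cite{Ep}. These can be disconnected \cite{HK,FKS}. The idea of studying them through the Teichm\"uller distance between a point and its pullback, while the free critical values are carried along, is due to Rees \cite{Re}. We use a real version of it in Section~\ref{sec:iteration}.

\subsection{Notation and results which are used}
We use the following three theorems.
\begin{enumerate}
\item[(F1)] \cite[Theorem A]{CvS}. Let $\mathcal A^{\underline\nu}_a$ be the Banach manifold of maps in $\mathcal A^{\underline\nu}$ which are holomorphic, without further critical points, on the $a$-neighbourhood of $I$, and continuous on its closure. If all periodic orbits of $f$ are hyperbolic, then $\mathcal T_f\cap\mathcal A^{\underline\nu}_a$ is an embedded real analytic submanifold of codimension $\nu-\zeta(f)$.
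\item[(F2)] \cite[Theorem A]{MMvS}. For a non-constant polynomial map of $I$, an interval with pairwise disjoint iterates converges to a periodic orbit.
\item[(F3)] \cite[Theorem B]{MMvS}, see also \cite[Chapter IV]{dMvS}. For each compact subset of $\PP(I)$ there is $n_0$ such that, for every map in it, a non-repelling orbit in $I$ of period greater than $n_0$ lies in the closure of an immediate basin which contains some $c_i$. (The critical points keep their orders in such a family.)
\end{enumerate}
We also use standard facts on quasiconformal and Teichm\"uller maps \cite{Hub}, on Fatou coordinates \cite{Mil}, and on sheaf cohomology \cite{Br}. Cohomology has coefficients in a field $\F$. Thus $H^*(K,K')=H^*_c(K\setminus K')$ for a compact pair.

All Beltrami coefficients are symmetric with respect to $\R$. Given a bounded $\mu$, we denote by $h_t$ the quasiconformal map with coefficient $t\mu$ which fixes $\pm1$ and $\infty$, and we put $\alpha=\frac{d}{dt}h_t|_{t=0}$. Then $\bar\partial\alpha=\mu$. Wherever $g^*\mu=\mu$, the map $h_t\circ g\circ h_t^{-1}$ is holomorphic in $(t,z)$, and its derivative at $t=0$ is $\alpha\circ g-g'\alpha$. A dot denotes a derivative with respect to parameters.

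\section{Organisation and outline of the proof}

Part A begins with an infinitesimal straightening lemma. Modulo a deformation by conjugacy, it realises any polynomial perturbation without raising the degree. This gives Theorem~\ref{A}, and all the transversality which is needed later.

We then embed $\CC_f(E)$ in a compact space $X$. A point of $X$ is a polynomial together with an equivariant placement of the preperiodic points of $f$. The boundary $\partial X$ consists of the maps for which additional critical points have reached $E$, or, when $E=\R$, infinity. An iteration built from Teichm\"uller maps shows that $(X,\partial X)$ has no more cohomology than a $k$-ball modulo its boundary. The iteration is not required to converge in $\PP(E)$, and no estimate in it has to be uniform in the combinatorics.

This does not yet control the conjugacy class. Inside $X\setminus\partial X$, non-real critical points can create real attracting or neutral cycles without changing the kneading data. The class $\CC_f(E)$ is what is left after the set $Z$ of such maps has been removed, and $Z$ might separate $X$. In Part B we show that $H^*_c(Z)=0$. We stratify $Z$ by the multiplicities of the real periodic points. If a stratum has a real basin, we push it into $\partial X$ by squeezing that basin towards the real line. The other strata do not contribute, because their unfoldings satisfy a convexity property. Theorem~\ref{B} then follows from Poincar\'e duality.

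\part*{Part A: Transversality and a compactification}

\section{Polynomials are transversal to conjugacy classes}

The next lemma is an infinitesimal form of the straightening theorem \cite{DH1}; compare the horizontal--vertical splitting in \cite{Ly2}.

\begin{lem}\label{straight}
Let $g$ and $w$ be real polynomials with $\deg g\ge2$, and let $D$ be a disc. There exist a bounded $\mu$ and a real polynomial $u$ with $\deg u\le\deg g$ such that
$$g^*\mu=\mu\quad\text{and}\quad w-u=\alpha\circ g-g'\alpha\qquad\text{on a neighbourhood of }\overline D .$$
\end{lem}

\begin{proof}
Take $r$ so large that $\overline D\subset\{|z|<r\}$, and that $|g(z)|>2|z|$ and $g'(z)\neq0$ for $|z|\ge r$. Let $\chi$ be a smooth radial function which is $1$ for $|z|\le r$ and $0$ for $|z|\ge2r$. Put
$$\mu_0=w\,\bar\partial\chi/g',\qquad \mu=-\sum_{j\ge0}(g^j)^*\mu_0 .$$
Each orbit meets the support of $\mu_0$ at most once. So $\mu$ is bounded and compactly supported, and $g^*\mu-\mu=\mu_0$. Hence
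$$\bar\partial(\alpha\circ g-g'\alpha)=g'\,(g^*\mu-\mu)=\bar\partial(\chi w),$$
and $u=\chi w-(\alpha\circ g-g'\alpha)$ is entire. Since $\alpha(z)=O(|z|)$ at infinity, $u$ is a polynomial of degree at most $\deg g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $g\in\mathcal T_f\cap\PP(I)$, and take $a$ so small that all nearby maps of $\PP(I)$ lie in $\mathcal A^{\underline\nu}_a$. The tangent space $T_g\mathcal A^{\underline\nu}_a$ is given by the finitely many conditions $w(\pm1)=0$ and $w^{(j)}(c_i)=0$ for $1\le j\le\ell_i-2$. Polynomials are dense in it, and those of degree at most $d$ form $T_g\PP(I)$.

Apply Lemma~\ref{straight} to a polynomial $w\in T_g\mathcal A_a^{\underline\nu}$ and a large disc. Quasiconformal conjugacies preserve hyperbolicity of periodic orbits, so $h_t\circ g\circ h_t^{-1}$ is a curve in $\mathcal T_f\cap\mathcal A^{\underline\nu}_a$ for small real $t$. Thus $w-u\in T_g\mathcal T_f$, and so $u\in T_g\PP(I)$. It follows that $T_g\mathcal T_f+T_g\PP(I)$ is dense. By (F1) it is closed, so it is the whole tangent space.
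\end{proof}

\section{Marked polynomials}\label{sec:marked}

From here to Section~\ref{sec:proofB} we fix $E$ and a reduced $f\in\PP(E)$. Its critical points in $I$ are denoted by $\gamma_1<\dots<\gamma_\nu$, and we put $\gamma_0=-1$ and $\gamma_{\nu+1}=1$. Let $\OO\subset I$ be the countable set of points with finite orbit under $f$.

\subsection{Markings}
Given a finite set $P$ with $\partial I\subset P\subset I$ and a point $z\in I$, let $[z]$ be the smallest closed interval with endpoints in $P$ which contains $z$. So $[z]=\{z\}$ if $z\in P$.

\begin{defn}
A \emph{marking} is a finite set $P\subset\OO$ such that
\begin{enumerate}
\item[(M1)] $f(P)\subset P$, and $P$ contains every $\gamma_i$, $0\le i\le\nu+1$, with finite orbit;
\item[(M2)] $[\gamma_i]\cap[\gamma_{i+1}]=\emptyset$ and $[f(\gamma_i)]\cap[f(\gamma_{i+1})]=\emptyset$ for $0\le i\le \nu$;
\item[(M3)] adjacent points of $P$ have different images.
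\end{enumerate}
\end{defn}

\begin{lem}\label{markings}
Every finite subset of $\OO$ is contained in a marking. In case \textup{(R1)}, $\OO$ is dense in $I$.
\end{lem}

\begin{proof}
In case (R2), (M1) implies (M2) and (M3). So assume (R1).

We claim that every interval $V$ contains points which land on infinitely many different cycles. By (F2) two iterates of $V$ meet. So for some $m$ and $r$ the set $K=\bigcup_jf^{m+jr}(V)$ is an interval with $f^r(K)\subset K$. If $\overline K$ contained finitely many periodic points, every orbit in it would converge to a cycle \cite[Chapter VI]{BC}. As all cycles are repelling, this would give $K\subset\OO$, which is absurd. This proves the claim.

In particular $\OO$ is dense. So the given set lies in a set $P_0$ which satisfies (M1) and (M2). These conditions survive when we add finite orbits. Condition (M3) can then fail only for the two neighbours of a turning point $\gamma\notin\OO$.

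First consider those $\gamma$ which are not accumulated by periodic points. Take an interval $V_\gamma\ni\gamma$ whose endpoints have the same image, and which contains no periodic point and no point of $P_0$. Add the orbit of one point of $V_\gamma\cap\OO$, in such a way that different $\gamma$ lead to different cycles. Two distinct points of the new set in $V_\gamma$ cannot have the same image. Indeed, they would lie on the same orbit, and then one of them would be periodic.

For each remaining $\gamma$, add a periodic orbit which passes much closer to $\gamma$ than all non-periodic points chosen so far. These orbits avoid the intervals $V_\gamma$ above. If the two neighbours of a remaining $\gamma$ had the same image, both would be periodic, which is impossible.
\end{proof}

\subsection{The spaces $Y$ and $S$}
For $c=(c_1<\dots<c_\nu)$ in $(-1,1)$ put $\Pi_c(z)=\prod(z-c_i)^{\ell_i-1}$. For a real polynomial $Q$ of degree at most $k$ put
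\begin{equation}\label{g}
g(z)=f(-1)+\epsilon\int_{-1}^zQ\,\Pi_c .
\end{equation}
The sign $\epsilon=\pm1$ is chosen so that $f$ has this form with $Q>0$ on $I$. Let $\mathcal Q$ be the cone of non-zero $Q$ with $Q\ge0$ on $E$, and define
$$\beta(Q)=\inf_{z\in E}\,Q(z)/(1+z^2)^{k/2}.$$
The interior of $\mathcal Q$ is $\{\beta>0\}$, and the base $B=\{Q\in\mathcal Q:\int_IQ=1\}$ is a closed $k$-ball. For $Q\in\mathcal Q$, the map $g$ is strictly monotone on each component of $E\setminus\{c_1,\dots,c_\nu\}$. We call these components \emph{laps}. The \emph{itinerary} of a point whose orbit avoids the $c_i$ is the sequence of laps which it visits.

Let $P$ be a marking. Let $W$ be the open simplex of strictly increasing maps $x\colon P\to I$, $p\mapsto x_p$, with $x_{\pm1}=\pm1$. If $[z]=[p,p']$, write $x[z]=[x_p,x_{p'}]$.

\begin{defn}
$Y$ is the set of $(c,Q,x,x')$ with $Q\in\mathcal Q$ and $x,x'\in W$ such that
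\begin{equation}\label{constraints}
g(x_p)=x'_{f(p)}\quad(p\in P),\qquad c_i\in x[\gamma_i],\qquad g(c_i)\in x'[f(\gamma_i)]\quad(1\le i\le\nu).
\end{equation}
$S=S(P)$ is the subset where $x=x'$. The subsets where $\beta(Q)=0$ are denoted by $\partial Y$ and $\partial S$.
\end{defn}

Note that $g(I)\subset I$ on $Y$, and that $g\in\PP(E)$ on $Y\setminus\partial Y$. Let $r$ be the number of $\gamma_i$ with infinite orbit.

\begin{lem}\label{product}
Assign to a point of $Y$ the configuration $x'$, the relative positions of the $g(c_i)$ in the non-degenerate intervals $x'[f(\gamma_i)]$, and $Q/\int_IQ$. This is a homeomorphism
$$(Y,\partial Y)\to W\times[0,1]^r\times(B,\partial B).$$
\end{lem}

\begin{proof}
We use the classical parametrisation by critical values \cite{Da}. Fix $Q\in B$, put $c_0=-1$ and $c_{\nu+1}=1$, and consider
$$(A,c)\mapsto\Big(A\int_{c_i}^{c_{i+1}}Q\,|\Pi_c|\Big)_{0\le i\le\nu}\in(0,\infty)^{\nu+1},\qquad A>0 .$$
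A variation of $A\Pi_c$ has the form $v\prod(z-c_i)^{\ell_i-2}$ with $\deg v\le\nu$. If it lies in the kernel of the derivative, then $v$ vanishes somewhere in each of the $\nu+1$ intervals $(c_i,c_{i+1})$, so $v=0$. Thus the map is a local diffeomorphism. It is proper, uniformly in $Q\in B$. Hence it is a homeomorphism, and its inverse depends continuously on $Q$.

By (M2), the prescribed critical values rise and fall as those of $f$ do. So the data determine $g$ uniquely and continuously. The point $x_p$ must be the preimage of $x'_{f(p)}$ in the closure of the appropriate lap. This preimage exists by the last condition in \eqref{constraints}. The resulting $x$ is non-decreasing, and it is strictly increasing by (M3).
\end{proof}

\section{An iteration which bounds the cohomology of $S$}\label{sec:iteration}

\begin{prop}\label{cohS}
$S$ is compact, $H^j(S,\partial S)=0$ for $j\ne k$, and $\dim H^k(S,\partial S)\le1$.
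\end{prop}

\begin{proof}
\emph{Step 1: the iteration.} Let $y=(c,Q,x,x')\in Y$. The orientation preserving homeomorphisms of $\C$ which commute with complex conjugation and send $x'_p$ to $x_p$ for all $p$ lie in one isotopy class relative to $x'(P)$. Let $\tau$ be the Teichm\"uller map in this class, with $\infty$ as a further marked point. By uniqueness it commutes with complex conjugation. Let $D(y)$ be the logarithm of its dilatation. Then $D$ is continuous and $S=D^{-1}(0)$. If $D(y)>0$, the Beltrami coefficient $\mu_\tau$ is a positive multiple of $\bar q/|q|$. Here $q$ is a non-zero integrable quadratic differential with poles in $x'(P)\cup\{\infty\}$.

Let $\tilde\tau$ have Beltrami coefficient $g^*\mu_\tau$ and fix $\pm1$ and $\infty$. Then $g_1=\tau\circ g\circ\tilde\tau^{-1}$ is a real polynomial of the same degree as $g$. It has the form \eqref{g}, with critical points $\tilde\tau(c)$ and some $Q_1\in\mathcal Q$. Define
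$$\RR(y)=(\tilde\tau(c),\,Q_1,\,\tilde\tau\circ x,\,x).$$
Then $\RR$ maps $Y$ into $Y$ and $\partial Y$ into $\partial Y$, and it is the identity on $S$. It is continuous, also where the degree of $g$ drops. Indeed, along a convergent sequence in $Y$ the coefficients $\mu_\tau$ and $g^*\mu_\tau$ converge almost everywhere, with norms bounded away from $1$.

\emph{Step 2: $D$ decreases.} The map $\tilde\tau$ sends $x$ to $\tilde\tau\circ x$ and has the same dilatation as $\tau$. So $D(\RR y)\le D(y)$. Suppose that $D(\RR y)=D(y)>0$. Then $\tilde\tau$ is the Teichm\"uller map for $\RR y$, so the differential attached to $\RR y$ is a multiple of $g^*q$.

Now count poles, as in \cite{DH2}. The differential $q$ has $j\ge3$ finite poles, and each of their non-critical preimages is a pole of $g^*q$. As $\deg g\ge2$, the number of these preimages is at least $j\deg g-2(\deg g-1)>j$. The number of finite poles cannot exceed $|P|$. Therefore
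\begin{equation}\label{strict}
D(\RR^{|P|}y)<D(y)\qquad\text{whenever }D(y)>0 .
\end{equation}

\emph{Step 3: orbits stay in a compact set.} This is the usual estimate for the real Thurston map, compare \cite[Section II.4]{dMvS} and \cite{vS}. A \emph{gap} is a closed interval $J=[p,p']$ between adjacent points of $P$. Call it \emph{critical} if it contains one of $\gamma_1,\dots,\gamma_\nu$. Some iterate of each gap contains such a point. Otherwise an iterate would be a periodic interval without critical points, and it would contain a non-repelling periodic point.

By (M3) we can choose for each gap $J=[p,p']$ a gap $J^+$ between $f(p)$ and $f(p')$. If $J$ is not critical, choose $J^+$ so that it needs fewer iterates than $J$ to meet a critical point. Let $M$ be the number of gaps. Then among the first $M$ terms of $J,J^+,J^{++},\dots$ there is a critical gap.

Put $u_J(x)=\log\big(2/(x_{p'}-x_p)\big)\ge0$. Since $g(I)\subset I$ and $\deg g\le d$, both $g'$ and $g''$ are uniformly bounded on $I$. Hence
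$$u_J(x)\le u_{J^+}(x')+C\ \text{ for all }J,\qquad u_J(x)\le\tfrac12u_{J^+}(x')+C\ \text{ for critical }J.$$
Let $u(y)=\max_Ju_J(x')$. The last coordinate of $\RR y$ is $x$. So $u(\RR y)\le u(y)+C$ and $u(\RR^My)\le\frac12u(y)+MC$. By Lemma~\ref{product} the sublevel sets of $u$ are compact. Thus $S$ is compact, and the forward orbit of any compact set is relatively compact.

\emph{Step 4: conclusion.} The function $D$ is constant along the orbit of any limit point of $(\RR^my)_m$. So $D(\RR^my)\to0$ by \eqref{strict}. By Dini's theorem this holds uniformly on compact sets.

Choose a compact convex $W_0\subset W$ such that $K=W_0\times[0,1]^r\times B$ contains $S$. Any class in $H^*(S,\partial S)$ extends to $(V,V\cap\partial Y)$ for some neighbourhood $V$ of $S$. For large $m$ we have $\RR^m(K)\subset V$. Pulling back by $\RR^m$ extends the class to $(K,K\cap\partial Y)$. So $H^*(S,\partial S)$ is a quotient of $H^*(B,\partial B)$.
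\end{proof}

\section{The conjugacy class as a subset of a compact space}\label{sec:X}

For markings $P\subset P'$, forgetting points gives a map $S(P')\to S(P)$. Let
$$(X,\partial X)=\varprojlim\,(S(P),\partial S(P)).$$
By Lemma~\ref{markings}, a point of $X$ is a triple $(c,Q,x)$, where $x\colon\OO\to I$ is strictly increasing and $g\circ x=x\circ f$. Proposition~\ref{cohS} and continuity of cohomology give
\begin{equation}\label{cohX}
H^j_c(X\setminus\partial X)=0\quad(j\ne k),\qquad\dim H^k_c(X\setminus\partial X)\le1 .
\end{equation}

Let $o$ be a repelling periodic point of $f$ in $I$. We denote by $Z_o$ the set of points, of $X$ or of $S$ according to context, for which $g$ has a non-repelling periodic point in $E$ with the itinerary of $o$.

\begin{lem}\label{class}
\begin{enumerate}
\item On $X$, the point $c_i$ is periodic only if $\gamma_i$ is.
\item The sets $Z_o$ are closed in $X$, and form a locally finite family in $X\setminus\partial X$.
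\item The map $(c,Q,x)\mapsto g$ is a homeomorphism from $U=X\setminus(\partial X\cup\bigcup_oZ_o)$ onto $\CC_f(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Along with (1) we prove the following for each point of $X$.
\begin{enumerate}
\item[(a)] A periodic point of $g$ in $E$ whose orbit avoids the $c_i$ has the itinerary of a repelling periodic point of $f$.
\item[(b)] The cycles whose immediate basin contains some $c_i$ have period bounded in terms of $f$.
\item[(c)] If the point lies in $U$, then $g\in\CC_f(E)$.
\end{enumerate}
If $E=\R$, then $g$ maps the components of $\R\setminus I$ monotonically onto such components. So periodic points outside $I$ have the itinerary of a periodic point in $\partial I$. If there are none and the boundary is repelling, any conjugacy on $I$ extends to $\R$. It is therefore enough to work on $I$.

\emph{Case \textup{(R1)}.} Since $\OO$ is dense, $x^{-1}$ extends to a continuous non-decreasing map $\pi\colon I\to I$. By \eqref{constraints}, $\pi(c_i)=\gamma_i$ and $\pi(g(c_i))=f(\gamma_i)$. Monotonicity on laps then gives $\pi\circ g=f\circ\pi$. No $\gamma_i$ is periodic, so (1) and (a) follow. Each component of an immediate basin is sent by $\pi$ to a single periodic point, so it contains no $c_i$. This gives (b).

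By (F2), a fibre of $\pi$ which is not a point is eventually mapped into a periodic fibre. This fibre contains no $c_i$, so an iterate of $g$ maps it monotonically into itself, and it contains a non-repelling periodic point. By (a) this does not happen on $U$. So there $\pi$ is a conjugacy.

\emph{Case \textup{(R2)}.} Here we only use the restriction of $x$ to the smallest marking. It gives (1) and (b) at once. By pulling back, it extends to an equivariant order isomorphism between the iterated preimages of the $\gamma_i$ and those of the $c_i$.

Let $z\notin\partial I$ be as in (a), of period $r$. Let $J$ be the closure of the maximal interval in $I$ around $z$ whose first $2r$ iterates avoid the $c_i$. The endpoints of $J$ have finite orbits, so the increasing map $g^{2r}$ cannot move either of them strictly towards $z$. Thus $g^{2r}(J)\supset J$, and the same holds for the corresponding interval of $f$. That interval contains a non-attracting fixed point of $f^{2r}$, which proves (a).

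On $U$, the only non-repelling cycles of $g$ are those through the $c_i$. Consider a maximal open interval which contains no iterated preimage of the $c_i$. By (F2) it is eventually mapped onto an interval which joins a superattracting periodic point to a repelling one, and which has no periodic point inside. These intervals correspond for $f$ and $g$. So the order isomorphism extends to a conjugacy by means of fundamental domains, as in \cite[Section II.3]{dMvS}.

\emph{Proof of \textup{(2)} and \textup{(3)}.} A periodic point with the itinerary of $o$ has period dividing twice the period of $o$. Such points cannot converge to a cycle through some $c_i$. Indeed, by (1) this cycle is superattracting on all of $X$, so no other periodic point comes near it. Hence $Z_o$ is closed. Local finiteness follows from (b) and (F3).

Let $g\in\CC_f(E)$. A conjugacy defines a point of $X$ over $g$, and every point over $g$ lies in $U$. There is only one such point, since the periodic points of $g$ outside the critical cycles are determined by their itineraries. So the continuous map $(c,Q,x)\mapsto g$ on the compact space $X$ is a bijection over $\CC_f(E)$, and (3) follows.
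\end{proof}

\part*{Part B: Removing the attractors created by non-real critical points}

\section{Unfolding of the real periodic points}\label{sec:local}

Fix a finite set $\Theta$ of repelling periodic points of $f$. Let $n$ be a common multiple of twice their periods, and write $G=g^n$. A \emph{zero} will mean a zero of $G-\id$ in $E$. An \emph{$o$-zero} is a zero with the itinerary of $o$. The $o$-zeros are consecutive among the zeros, and $G$ is increasing on their convex hull.

The zeros are bounded uniformly on $S$. Indeed, if $E=\R$, then $Q$ is non-negative and ranges over a compact set of non-zero polynomials. So $|g(z)|\ge\text{const}\cdot z^2$ for large real $z$, uniformly on $S$.

\begin{lem}\label{largeP}
For all sufficiently large markings $P$, and all $o\in\Theta$, the following hold on $S=S(P)$.
\begin{enumerate}
\item The point $x_o$ is an $o$-zero. The pairs $(y,z)$ with $y\in S$ and $z$ an $o$-zero form a compact set.
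\item If $x_o$ is the only $o$-zero, then it repels all nearby points of $E$.
\item $y\notin Z_o$ if and only if $x_o$ is the only $o$-zero and is simple.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{class}(1) and compactness, for large $P$ the equation $G(c_i)=c_i$ holds on $S$ only when $\gamma_i$ is periodic. Then (1) follows as in the proof of Lemma~\ref{class}(2).

On each side of $o$ in $I$ there is $p\in\OO$ such that $f^n$ has no critical point strictly between $o$ and $p$, and either $f^n(p)$ lies beyond $p$, or $p$ is a superattracting fixed point of $f^n$. In case (R1) take $p$ close to $o$. In case (R2) take the first critical point of $f^n$. Let $P$ contain these points. Then some point between $x_o$ and $x_p$ is moved away from $x_o$ by $G$, and all zeros between $x_o$ and $x_p$ are $o$-zeros. If $E=\R$ and $o\in\partial I$, use a point near infinity on the outer side. This gives (2).

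Of two consecutive $o$-zeros, one is non-repelling. Together with (2) this gives (3).
\end{proof}

Fix such a marking until the end of Section~\ref{sec:squeeze}. We regard $S$ as a subset of the manifold $\mathcal M$ of all $(c,Q,x)$ with $x\in W$ and $\deg Q\le k$.

\subsection{Local coordinates}
Let $y\in S$. We define analytic maps $\Phi_0$ and $\Phi_1$ near $y$ in $\mathcal M$, which vanish at $y$. A root of multiplicity $m$ of a holomorphic function splits under perturbation into $m$ complex roots $z_1,\dots,z_m$. We call $\sum_i(z_i-b)^j$ their $j$-th \emph{moment about $b$}. The \emph{central moments} are the moments about their barycentre, for $2\le j\le m$. They determine the roots up to translation.

The components of $\Phi_0$ are the following.
\begin{enumerate}
\item[(i)] $g(x_p)-x_{f(p)}$, for $p\in P\setminus\{-1\}$.
\item[(ii)] $c_i-x_p$, whenever this vanishes at $y$.
\item[(iii)] $g(c_i)-x_p$, whenever this vanishes at $y$ and $c_i\notin x(P)$.
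\item[(iv)] For each root of $Q$ in the interior of $E$, its central moments. For each root in $\partial E$, of multiplicity $m$, its moments about that endpoint for $1\le j\le m$.
\item[(v)] If $E=\R$ and $\deg Q<k$, the central moments of the root $0$ of $z^kQ(1/z)$.
\end{enumerate}
Near $y$, both $S$ and $\partial S$ are defined by conditions on $\Phi_0$. To see this, note that if $c_i=x_p$ at $y$, then near $y$ the condition on $g(c_i)$ in \eqref{constraints} follows from the other conditions, by monotonicity on laps.

For $\Phi_1$, choose one point $z_0$ on each cycle of $g$ which consists of multiple zeros. Let $m$ be its multiplicity, and let $H$ be the first iterate of $g$ which fixes it. The components of $\Phi_1$ are the following.
\begin{enumerate}
\item[(vi)] If $H'(z_0)=1$ and $z_0\notin x(P)$: the central moments of the root $z_0$ of $H-\id$.
\item[(vii)] If $H'(z_0)=1$ and $z_0=x_p$: the moments of this root about $x_p$, for $1\le j\le m-1$.
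\item[(viii)] If $H'(z_0)=-1$, so that $m=2l+1$: the sums $\sum_is(z_i)^j$ for $1\le j\le l$. Here the $z_i$ are the nearby roots of $H^2-\id$, and $s(z)=(z-z_*)(z_*-H(z))$, where $z_*$ is the nearby fixed point of $H$.
\end{enumerate}
In (viii), $s$ is the square of a real local coordinate, and it takes the same value at the two points of a $2$-cycle of $H$. So these sums determine a real monic polynomial of degree $l$. Its positive roots correspond to the real $2$-cycles, and a root at $0$ corresponds to $z_*$ being multiple. Thus, on $S$ near $y$, the map $\Phi_1$ determines the number of zeros with each itinerary, and their multiplicities.

\begin{prop}\label{submersion}
$\Phi=(\Phi_0,\Phi_1)$ is a submersion at $y$.
\end{prop}

\begin{proof}
If a function $F$ has a root of multiplicity $m$ at $z_0$, then the $j$-th moment about $z_0$ has derivative
\begin{equation}\label{residue}
-j\operatorname{Res}_{z_0}\big((z-z_0)^{j-1}\dot F/F\big).
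\end{equation}
This depends only on the jet of $\dot F$ of order $m-j$, and the coefficient of the highest term is non-zero. For $j\ge2$ the central moment has the same derivative.

Leave out (v) for the moment, and allow $\dot Q$ to be a polynomial of any degree. Take $\dot x=0$. We may prescribe $\dot c$, and then, by Hermite interpolation, finitely many jets of $\dot Q$ and finitely many values of $w=\dot g$ away from $-1$. By \eqref{residue}, this gives arbitrary derivatives to (i)--(iv).

The neutral cycles contain no critical point of $g$. So without changing these derivatives we may also alter any jet of $\dot H$ at each $z_0$, except for the value $\dot H(z_0)$ when $z_0\in x(P)$. By \eqref{residue} this gives arbitrary derivatives to (vi) and (vii). For (viii), take $\dot H=(z-z_0)^{2i+1}+\cdots$ with $0\le i<l$. Then $F=H^2-\id$ has $\dot F=-2(z-z_0)^{2i+1}+\cdots$. The derivative of the $j$-th sum is $-\operatorname{Res}((s^j)'\dot F/F)$. It is zero for $i+j>l$ and non-zero for $i+j=l$. So (viii) is controlled as well.

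It remains to lower the degree. The components other than (v) make sense when $Q$ is only holomorphic on a large disc. Apply Lemma~\ref{straight} to $w$ on this disc. The data $h_t(c)$, $h_t\circ g\circ h_t^{-1}$ and $h_t\circ x$ form a curve along which all these components vanish, because a conjugacy preserves orbit relations and multiplicities. Subtract the tangent vector of this curve from our variation. The derivative of $\Phi$ does not change, and the new variation has $\dot g=u$. Its $\dot Q$ equals $(\epsilon u'-Q\dot\Pi_c)/\Pi_c$ and has no poles. So it is a polynomial of degree at most $\deg Q$.

Such variations do not change (v). By \eqref{residue}, the higher coefficients of $\dot Q$ give arbitrary derivatives to (v).
\end{proof}

\subsection{Strata}
Let $\omega(y)=\sum(m-1)$, where the sum runs over the zeros and $m$ is the multiplicity. Near $y$ in $S$ we have $\omega\le\omega(y)$, with equality exactly where $\Phi_1=0$. A \emph{stratum} is a connected component $N$ of a level set of $\omega$, and we put $\partial N=N\cap\partial S$. These sets are semi-algebraic. Along $N$ the zeros move analytically and keep their multiplicities and itineraries. So each $Z_o$ is a union of strata.

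We will patch vector fields by partitions of unity. By the Lie--Trotter formula, a locally closed set which is locally invariant under the flows of finitely many smooth fields $\xi_i$ is locally invariant under the flow of any $\sum\rho_i\xi_i$.

\begin{cor}\label{collar}
There is $\beta_0>0$ such that, for every stratum $N$, the set $N\cap\{\beta<\beta_0\}$ deformation retracts onto $\partial N$.
\end{cor}

\begin{proof}
Let $y\in\partial S$. By \eqref{residue}, the derivative of the highest moment in (iv) or (v) is a non-zero multiple of the variation of the value at the root. So Proposition~\ref{submersion} gives a vector field near $y$ which preserves (i)--(iii) and $\Phi_1$, and along which $Q(z)/(1+z^2)^{k/2}$ has negative derivative at all these roots, including $\infty$.

Patch these fields over the compact set $\partial S$. For some $\beta_0>0$, the resulting flow decreases $\beta$ at a definite rate on $S\cap\{\beta<\beta_0\}$. It preserves $S$ and the strata as long as $\beta\ge0$. Follow it until $\beta=0$.
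\end{proof}

\section{Strata with a real basin retract to the boundary}\label{sec:squeeze}

\begin{prop}\label{squeeze}
Let $N$ be a stratum on which there are at least two $o$-zeros, for some $o\in\Theta$. Then the inclusion $\partial N\to N$ is a weak homotopy equivalence.
\end{prop}

Let $T$ be the open interval between two consecutive $o$-zeros. By symmetry we may assume that $T=(z_-,z_+)$ and that $G(z)>z$ on $T$.

The idea is to move the critical points in the basin of $z_+$ towards the real line. For a single map this is a quasiconformal deformation. In the parabolic case it is the change of \'Ecalle height, familiar from antiholomorphic dynamics \cite{HS}. But this deformation need not depend continuously on the map, because other critical points may bifurcate along $N$. So we use only its tangent vector at each point. We patch these vectors together, and control the resulting flow by two functions: $\eta$ measures progress, and $\delta$ measures the distance to deeper strata.

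\subsection{The function $\eta$}
Suppose that $z_+$ is a simple zero. Then its multiplier $\lambda$ lies in $[0,1)$, and we put $\eta=1/|\log\lambda|$, with $\eta=0$ if $\lambda=0$.

Suppose now that $z_+$ is parabolic. Let $\mathcal B\subset\C$ be the basin of the attracting direction given by $T$. Let $\varphi\colon\mathcal B\to\C$ be the Fatou coordinate, with $\varphi\circ G=\varphi+1$, which vanishes at the midpoint of $T$. The multiplicity of $z_+$ is constant on $N$, so $\varphi$ depends analytically on the parameter on compact subsets of $\mathcal B$. It maps $T$ homeomorphically onto $\R$. Let $\psi\colon\R\to T$ be the inverse, and put
$$\eta=\sup\big\{h\ge0:\ \psi\text{ extends holomorphically to }\Sigma_h=\{|\Im \zeta|<h\}\big\}.$$
The extension satisfies $\psi(\zeta+1)=G(\psi(\zeta))$. For large $\Re\zeta$ it is the inverse of $\varphi$ on an attracting petal. So it takes values in $\mathcal B$ and satisfies $\varphi\circ\psi=\id$. As $\mathcal B$ is bounded, $\eta<\infty$.

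On each bounded part of $\Sigma_\eta$, the map $\psi$ is obtained from the petal by finitely many lifts under $G$. So it is continuous on $\overline{\Sigma}_\eta$. We say that a critical point $e$ of $G$ is \emph{visible} if $e=\psi(\zeta)$ for some $\zeta$ with $\Im\zeta=\eta$.

\begin{lem}\label{denjoy}
For each $\rho>0$ there is $\sigma>0$ with the following property. Suppose that $G'\ge\rho$ on $\overline T$, that $z\in T$, and that $A>0$ satisfies $A\,(G(z)-z_-)\le\sigma$. Then for all $j$, the branch of $G^{-j}$ which preserves $T$ extends univalently to the disc of centre $z$ and radius $A\,(G(z)-z)$.
\end{lem}

\begin{proof}
Since $S$ is compact, this branch of $G^{-1}$ is defined, with bounded non-linearity, on a neighbourhood of $\overline T$ of definite size. The intervals $G^{-j}[z,G(z)]$, $j\ge0$, have lengths $l_j$ with $\sum l_j=G(z)-z_-$. Hence $(G^{-j})'(z)\,l_0\le Cl_j$. We show by induction that the $j$-th image of the disc has diameter at most $4CAl_j$. If this holds for the earlier images, their total diameter is at most $4C\sigma$. For small $\sigma$ the next pullback is then defined and has distortion at most $2$, which gives the bound.
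\end{proof}

\begin{lem}\label{eta}
The function $\eta$ is continuous on $N$. There is $\eta_0>0$ such that $\eta\le\eta_0$ implies $\beta<\beta_0$. In the parabolic case, the following also hold at each $y\in N$ with $\eta(y)>0$.
\begin{enumerate}
\item There is a visible critical point.
\item If $y_i\to y$ and $e_i$ is visible for $y_i$, then a subsequence of the $e_i$ converges to a critical point $e\in\mathcal B$ of $G$ with $\Im\varphi(e)=\eta(y)$.
\item Let $y_s$ be a smooth curve in $N$ with $y_0=y$, and let $e$ be visible for $y$. Then $\eta(y_s)\le\eta(y)+s\Im\dot\varphi(e)+o(s)$ as $s\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{largeP}(1), the orbit of $\overline T$ stays at a definite distance from the $c_i$. So $\beta\ge\beta_0$ implies $G'\ge\rho$ on $\overline T$, with $\rho>0$ independent of $y$. This settles the attracting case.

In the parabolic case, apply Lemma~\ref{denjoy} with a fixed $A\le\sigma/|T|$. For large real $t$, Koebe's theorem shows that $\psi$ maps the disc of radius $A/2$ about $t$ into the disc of that lemma about $z=\psi(t)$. Pulling back gives $\eta\ge A/2$. This proves the existence of $\eta_0$.

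Now fix $y\in N$ and $b>\eta(y)$. For $i=1,2,3$, let $D^i_0$ be the part of the petal on which $|\Re\varphi-t_0|<i$ and $|\Im\varphi|<ib$, where $t_0$ is large. Let $D^i_j$ be the component of $G^{-j}(D_0^i)$ which contains $\psi(t_0-j)$. These sets are simply connected and compactly contained in $\mathcal B$. For each $j$, and all $y'\in N$ close enough to $y$,
\begin{equation}\label{incl}
D^1_j(y')\subset D^2_j(y).
\end{equation}
By Montel's theorem, this shows that $\eta$ is upper semicontinuous.

Assume that $\eta(y)>0$, so that $G'>0$ on $\overline T$. The values of $\varphi$ show that each critical point of $G$ lies in only finitely many $D^3_j$. So $G\colon D^3_{j+1}\to D^3_j$ is univalent for large $j$. By Koebe's theorem there is $A$ such that $D^2_j$ lies in the disc of centre $z=\psi(t_0-j)$ and radius $A(G(z)-z)$ for all large $j$. Take $j_1$ so large that Lemma~\ref{denjoy} applies at $\psi(t_0-j_1)$, with $2A$ in place of $A$, for all $y'$ near $y$. By \eqref{incl} we conclude that
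\begin{equation}\label{tail}
\text{for $y'$ near $y$ and $j>j_1$, the set $D^1_j(y')$ contains no critical point.}
\end{equation}

So when we extend $\psi$ for $y'$ to a strip $\Sigma_h$ with $h<b$, only the first $j_1$ lifts can be obstructed. If $h<\eta(y)$, these lifts exist for $y'$ near $y$. Thus $\eta$ is lower semicontinuous. If no critical point were visible for $y$, these lifts would extend beyond $\Sigma_{\eta(y)}$. This proves (1). By \eqref{incl} and \eqref{tail}, the visible critical points for $y'$ lie in $\bigcup_{j\le j_1}D^2_j(y)$. This proves (2).

For (3), note that $\varphi'(e)=0$. Let $\Delta$ be a small disc centred at $\varphi(e)$. For small $s$, the map $\varphi_s$ sends a topological disc $V_s\ni e$ properly onto $\Delta$, with degree at least two. Its critical points $e_s$ in $V_s$ tend to $e$ and satisfy $\varphi'(e_s)=O(s)$. Hence $\varphi(e_s)-\varphi(e)=o(s)$, and
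$$\varphi_s(e_s)=\varphi(e)+s\dot\varphi(e)+o(s).$$
Since $e$ is visible, $\psi_s$ is a section of $\varphi_s\colon V_s\to\Delta$ over the convex set $\Delta\cap\Sigma_{\eta(y_s)}$. If this set contained all the critical values $\varphi_s(e_s)$, its preimage would be connected, and there could be no section. So one of them has imaginary part at least $\eta(y_s)$.
\end{proof}

\subsection{The squeezing direction}
Let $y\in N$ with $\eta(y)>0$. In the parabolic case put $\mu=\overline{\varphi'}/\varphi'$ on $\mathcal B$. In the attracting case use the same formula with $\varphi=\log\kappa$, where $\kappa$ is the real Koenigs coordinate. This coefficient is invariant under the first iterate of $g$ which preserves the basin. So it extends to a $g$-invariant coefficient of norm one, which is zero off the grand orbit of the basin.

Conjugating by $h_t$ gives a curve in $N$ along which $\Phi$ vanishes. Let $\xi(y)\in\ker D\Phi(y)$ be its tangent vector. The new Fatou coordinate satisfies $\varphi_t\circ h_t=(\varphi+t\bar\varphi)/(1+t)$, up to a real constant. In the attracting case, $|\log\lambda|$ is multiplied by $(1+t)/(1-t)$. Hence, in the direction $\xi(y)$,
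\begin{equation}\label{progress}
\Im\dot\varphi(e)=-2\Im\varphi(e)\ \text{ at each critical point }e\in\mathcal B\text{ of }G,\qquad\text{respectively}\qquad\dot\eta=-2\eta .
\end{equation}

\subsection{The function $\delta$}
Let $z_1<z_2<\cdots$ be all the zeros, with multiplicities $m_i$, and put
$$\Lambda=(G-\id)\big/\textstyle\prod_i(z-z_i)^{m_i}.$$
As $y$ varies in $N$, this polynomial stays in a compact set of non-zero polynomials. If $E=I$, let $E_0=I$ and $\delta_0=1$. If $E=\R$, let $E_0$ be a large compact interval whose interior contains all zeros for all $y\in S$, and take $\delta_0>0$ such that $|\Lambda|>\delta_0$ on $\partial E_0$ for all $y\in N$. Define
$$\delta=\min\Big\{\delta_0,\ \min_{E_0}|\Lambda|,\ \min_i\,(z_{i+1}-z_i)\Big\}.$$
This is a positive continuous function on $N$. If $\delta$ is bounded below along a sequence in $N$, then any limit in $S$ has the same pattern of zeros. So the sets $\{\delta\ge t\}$, $t>0$, are compact subsets of $N$.

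\begin{lem}\label{delta}
There is a function $\theta(t)=Ct(1+|\log t|)$, independent of $y$, such that in the direction $\xi(y)$
$$|\dot z_{i+1}-\dot z_i|\le\theta(z_{i+1}-z_i),\qquad|\dot\Lambda(z)|\le\theta(|\Lambda(z)|).$$
Here $z$ is any point at which $|\Lambda|$ attains its minimum on $E_0$, provided that this minimum is at most $\delta_0$.
\end{lem}

\begin{proof}
Since $\|\mu\|_\infty=1$, on any bounded set $\alpha$ is uniformly bounded and has a modulus of continuity of the form $\theta$. Each complex root $v$ of $G-\id$ moves with velocity $\alpha(v)$. This gives the first inequality. It also shows, together with $\dot g=\alpha\circ g-g'\alpha$, that $\dot\Lambda$ is uniformly bounded on bounded sets.

Choose a circle about $z$, of radius between $1$ and $2$, at a definite distance from all roots of $\Lambda$. Then $|\Lambda|$ is bounded below on it. Let $v$ run over the roots inside it, with multiplicity. The functions
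$$\frac{\dot\Lambda(\zeta)}{\Lambda(\zeta)}+\sum_v\frac{\alpha(v)}{\zeta-v}\qquad\text{and}\qquad\frac{\Lambda'(\zeta)}{\Lambda(\zeta)}-\sum_v\frac1{\zeta-v}$$
are holomorphic inside the circle and uniformly bounded on it. Therefore
$$\Big|\frac{\dot\Lambda(z)+\alpha(z)\Lambda'(z)}{\Lambda(z)}\Big|\le C+\sum_v\Big|\frac{\alpha(z)-\alpha(v)}{z-v}\Big|\le C'\big(1+\big|\log|\Lambda(z)|\big|\big),$$
because $|z-v|\ge|\Lambda(z)|/C$. Finally $\alpha(z)\Lambda'(z)=0$, since either $\Lambda'(z)=0$ or $z=\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{squeeze}]
For each $y\in N$ with $\eta(y)>0$, use Proposition~\ref{submersion} to extend $\xi(y)$ to a smooth local vector field in $\ker D\Phi$. Its flow preserves $N$ and $\partial N$. By \eqref{progress}, Lemma~\ref{eta}(2) and Lemma~\ref{delta}, it has the following properties at all points of $N$ near $y$:
\begin{itemize}
\item $\Im\dot\varphi(e)\le-\eta$ at every visible critical point $e$, respectively $\dot\eta\le-\eta$;
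\item the inequalities of Lemma~\ref{delta} hold with $2\theta$ in place of $\theta$.
\end{itemize}
These conditions are convex. So a partition of unity gives a smooth field which satisfies them on $\{\eta>0\}$. Multiply it by a smooth cut-off function which is $1$ on $\{\eta\ge\eta_0\}$ and $0$ near $\{\eta=0\}$.

Along a trajectory of this field, the right derivative of $\delta$ is at least $-2\theta(\delta)$. Since $\int_0dt/\theta(t)=\infty$, the function $\delta$ cannot tend to $0$ in finite time. So the flow is defined on $N$ for all positive times. By Lemma~\ref{eta}(1) and (3), the continuous function $\eta$ is non-increasing along trajectories, and it decays at least like $e^{-s}$ as long as $\eta\ge\eta_0$.

Thus the flow takes any compact subset of $N$ into $\{\eta\le\eta_0\}\subset\{\beta<\beta_0\}$ in finite time, and it keeps $\partial N$ inside $\partial N$. By Corollary~\ref{collar}, every map of a compact pair into $(N,\partial N)$ is homotopic, as a map of pairs, to a map into $\partial N$.
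\end{proof}

\section{Conjugacy classes of reduced polynomials are connected}\label{sec:proofB}

\begin{prop}\label{cohZ}
Let $\Theta$ and $P$ be as in Lemma~\ref{largeP}, and let $Z_\Theta=\bigcup_{o\in\Theta}Z_o\subset S$. Then $H_c^*(Z_\Theta\setminus\partial S)=0$.
\end{prop}

\begin{proof}
Let $\mathcal F$ be the constant sheaf on $Z_\Theta\setminus\partial S$, extended by zero to the compact set $Z_\Theta$. We must show that $H^*(Z_\Theta;\mathcal F)=0$. The sets $Z_\Theta\cap\{\omega\le j\}$ form a finite filtration by open subsets, and the successive differences are finite disjoint unions of strata. So it is enough to show that the cohomology with supports $H^*_N(\mathcal F)$ vanishes for every stratum $N\subset Z_\Theta$.

Let $y\in N$, and let $\Phi_1$ take values in $\R^a$. By Proposition~\ref{submersion} and Lemma~\ref{largeP}(3), near $y$ the sets $Z_\Theta$, $Z_\Theta\cap\partial S$ and $N$ have the form
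$$N\times\Gamma,\qquad\partial N\times\Gamma,\qquad N\times\{0\}.$$
Here $\Gamma\subset\R^a$ is a closed semi-algebraic set. It is a cone for the weighted dilations which rescale the roots. Therefore the $q$-th local cohomology sheaf of the constant sheaf along $N$ is a local system $\mathcal L^q$, with stalk $H^q(\Gamma,\Gamma\setminus\{0\})=H^q_c(\Gamma)$. That of $\mathcal F$ is the restriction of $\mathcal L^q$ to $N\setminus\partial N$, extended by zero. So there is a spectral sequence
$$H^p(N,\partial N;\mathcal L^q)\ \Longrightarrow\ H^{p+q}_N(\mathcal F).$$
If on $N$ there are at least two $o$-zeros for some $o\in\Theta$, the left side vanishes by Proposition~\ref{squeeze}.

Otherwise $x_o$ is the only $o$-zero, for each $o\in\Theta$. We show that then $\mathcal L^q=0$ for all $q$. Each multiple $x_o$ lies on a cycle of type (vii) or (viii). In place of the moments, use the coefficients of the associated monic polynomial as coordinates. It has degree $m-1$ in type (vii) and degree $l$ in type (viii).

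By Lemma~\ref{largeP}(3), a point lies outside $\Gamma$ exactly when, for each of these cycles, the polynomial has no root in a certain set. In type (viii), and at an endpoint of $E$, this set is a closed half-line. In type (vii) in the interior of $E$ it is $\R$, and then $m-1$ is even by Lemma~\ref{largeP}(2). In all cases the condition is open, convex and non-empty. The coordinates belonging to other cycles are unrestricted. So $\R^a\setminus\Gamma$ is a non-empty convex open set. Thus $H^*_c(\R^a\setminus\Gamma)\to H^*_c(\R^a)$ is an isomorphism, and $H^*_c(\Gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
First we check that $\CC_f(E)$ is a real analytic manifold of dimension $k$. In case (R1) it is an open subset of $\mathcal T_f\cap\PP(I)$ and $\zeta(f)=0$, so Theorem~\ref{A} applies.

In case (R2) let $P$ be the smallest marking. The functions (i) and (ii) form a submersion, by the proof of Proposition~\ref{submersion}. So $S(P)\setminus\partial S(P)$ is an analytic manifold of dimension
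$$\big(\nu+(k+1)+(|P|-2)\big)-\big((|P|-1)+\nu\big)=k .$$
It is embedded in $\PP(E)$, since $x$ consists of $\pm1$ and of iterates of the $c_i$. By the proof of Lemma~\ref{class}, $\CC_f(E)$ is the subset on which all cycles in $E$ without a critical point are repelling. This subset is open by (F3).

Now work in $X\setminus\partial X$. Passing to the inverse limit in Proposition~\ref{cohZ}, we see that every finite union of the closed sets $Z_o$ has $H^*_c=0$. By the Mayer--Vietoris sequence and induction, so does every finite intersection. By Lemma~\ref{class}(2), the $Z_o$ form a locally finite closed cover of their union $Z$, and $Z$ is closed. The Mayer--Vietoris spectral sequence with compact supports gives $H^*_c(Z)=0$.

By Lemma~\ref{class}(3) it follows that $H^*_c(\CC_f(E))\cong H^*_c(X\setminus\partial X)$. So \eqref{cohX} holds for the non-empty $k$-manifold $\CC_f(E)$, over every field. By Poincar\'e duality over $\mathbb Z/2$, this manifold is connected and has no first homology modulo $2$. So it is orientable. Duality over the other fields shows that its reduced homology vanishes over every field, and therefore over $\mathbb Z$. Finally, any two points of a connected real analytic manifold are joined by a real analytic path.
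\end{proof}

\section{A conjugacy class of quartic polynomials is disconnected}

\begin{proof}[Proof of Theorem~\ref{C}]
For $0<e<1$ consider
$$g_e(z)=1-\frac{3z^4-8ez^3+6e^2z^2}{3-8e+6e^2}.$$
Then $g_e(0)=1$, $g_e(1)=0$, and $g_e'$ is a negative multiple of $z(z-e)^2$. Direct computation gives the following values, rounded to three places.
$$\begin{array}{c|cccc}
e&2/5&1/2&2/3&3/4\\ \hline
g_e(e)&0.966&0.875&0.407&0.156\\
g_e^2(e)&0.178&0.545&0.506&0.837
\end{array}$$
So $g_e^2(e)=e$ has solutions $e_1\in(2/5,1/2)$ and $e_2\in(2/3,3/4)$. From $g_e(e)=1-e^4/(3-8e+6e^2)$ we see that $g_e(e)>e$ on the first interval and $g_e(e)<e$ on the second. Thus $e_1$ is the left point of a superattracting $2$-cycle, and $e_2$ is the right point of one.

For small $t>0$, let $f_i$ be the quartic with $f_i(0)=1$ and $f_i(1)=0$ whose derivative is a multiple of $z((z-e_i)^2+t)$. Then $f_i\in\mathcal U^4$, and $f_i$ has an attracting $2$-cycle $a<b$ in $(0,1)$. The two non-real critical points lie in the Fatou component of $a$ for $i=1$, and in that of $b$ for $i=2$. As all critical points are accounted for, every cycle other than $\{0,1\}$ and $\{a,b\}$ is repelling.

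The maps $f_1$ and $f_2$ are conjugate on $\R$. Indeed, on $[0,1]$ each is a decreasing homeomorphism whose square has the four attracting fixed points $0,a,b,1$, with exactly one repelling fixed point between consecutive ones. So they are conjugate on $[0,1]$. On $(-\infty,0]$ each is increasing and has a single fixed point $z_0$, which is repelling. The conjugacy extends to $(z_0,0]$ by pulling back $[0,1]$, and to $(-\infty,z_0]$ by means of a fundamental domain. Finally it extends to $[1,\infty)$, which is mapped homeomorphically onto $(-\infty,0]$.

Now let $g\in\mathcal U^4$ be any map conjugate to $f_1$ on $\R$. It has a unique $2$-cycle which avoids the turning point and attracts from both sides on $\R$. Let $a$ be its point nearer to the turning point, and $b$ the other. Its multiplier is positive. If the multiplier were $1$, there would be two cycles of immediate parabolic basins, each symmetric in $\R$. Each would contain a pair of non-real critical points, which is impossible in degree four.

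So the cycle is attracting, and its immediate basin contains the two non-real critical points. By symmetry they both lie in the component of $a$, or both in that of $b$. Each alternative is an open condition. Hence the alternative does not change along a continuous family of maps conjugate to $f_1$. It differs for $f_1$ and $f_2$.
\end{proof}

\part*{Part C: Open questions}

The proof of Theorem~\ref{B} passes through duality, and so it does not control the fundamental group.

\begin{question}
Is $\CC_f(E)$ contractible for every reduced $f$? Is it diffeomorphic to $\R^k$?
\end{question}

The attractor used in Theorem~\ref{C} has no real critical point in its basin. We do not know whether this is the only obstruction.

\begin{question}
Suppose that $f\in\PP(E)$ has no neutral cycle, and that every attracting cycle in $E$ has some $c_i$ in its immediate basin. Is $\CC_f(E)$ connected?
\end{question}

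\end{document}
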